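\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\dom}{\operatorname{dom}}
\newcommand{\seq}[1]{\langle #1 \rangle}
\newcommand{\set}[1]{\{ #1 \}}
\newcommand{\ured}{\leq_{\mathrm{W}}}
\newcommand{\uequiv}{\equiv_{\mathrm{W}}}
\newcommand{\sured}{\leq_{\mathrm{sW}}}
\newcommand{\suequiv}{\equiv_{\mathrm{sW}}}
\newcommand{\fopart}{{}^1}
\newcommand{\FPROB}{\mathcal{F}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\WKL}{\mathsf{WKL}}
\newcommand{\WWKL}{\mathsf{WWKL}}
\newcommand{\TJ}{\mathsf{TJ}}

\begin{document}

\title{On direct proofs for first-order parts of Weihrauch problems}
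\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dzhafarov, Solomon, and Yokoyama showed that among the number-valued problems
Weihrauch reducible to a given problem there is a strongest one, its
\emph{first-order part}. We condense their proof by obtaining both halves of
this theorem from a single equivalence. We then give a short, self-contained
proof of their computation of the first-order parts of weak K\"onig's lemma
and all its jumps, up to strong Weihrauch equivalence. Its backward functional
only has to locate the first $1$ in a binary string.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This note concerns an operator that carries an idea from reverse mathematics
into computable analysis. Guided by the study of the arithmetical consequences
of second-order theorems, Dzhafarov, Solomon, and Yokoyama \cite{DSY} attached
to each problem $\sP$ a number-valued problem $\fopart\sP$, called its
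\emph{first-order part}. The operator has become a standard tool for separating
Weihrauch degrees, as in the work of Goh, Pauly, and Valenti \cite{GPV} and of
Cipriani, Marcone, and Valenti \cite{CMV}. Its algebraic theory was developed
by Sold\`a and Valenti \cite{SV}.

The main theorem of \cite{DSY}, Theorem 2.2 there, says that $\fopart\sP$ is
the strongest number-valued problem below $\sP$. We prove it in full in
Section~\ref{sec:max}. The gain at this point is small. The original proof
takes only two paragraphs, and while ours replaces its two verifications by
one, it produces the same reductions. We have not found an essentially
different proof of this theorem.

The larger simplification concerns the principal application of that theorem
in \cite{DSY}, Theorem 4.1 there, which identifies the first-order parts of
weak K\"onig's lemma and its jumps. The proof in \cite{DSY} has three
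ingredients besides compactness. It passes to diagonally noncomputable
functions by a theorem of Brattka, Hendtlass, and Kreuzer \cite{BHK}. It
handles jumps by the inequality $\fopart(\sP') \sured (\fopart\sP)'$ from
\cite{SV}. And it codes a program and part of its oracle into a string of
binary choices, so that the backward functional can rerun the computation.
Sold\`a and Valenti \cite[Section 7]{SV} approach the same first-order parts
through their theory of unbounded finite parallelization. The proof in
Section~\ref{sec:cases} needs none of this machinery. It makes one binary
choice for each possible \emph{output} of the computation, so no path has to
be reconstructed and nothing has to be rerun.

The rest of this section fixes terminology. General references are Soare
\cite{Soare} for computability theory and Brattka, Gherardi, and Pauly
\cite{BGP} for Weihrauch complexity.

A number $y$ is identified with the sequence $y0^\omega$, and finite strings
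are coded by numbers. Angle brackets denote tupling. A Turing functional
occurring in a tuple is given by its index in a standard list
$\Phi_0,\Phi_1,\ldots$. For $f \in \omega^\omega$ and a string $\sigma$, the
notation $\Psi(f,\sigma)(0){\downarrow}$ means that $\Psi$ halts on input $0$
within $|\sigma|$ steps, with $f$ as its first oracle and with all queries to
its second oracle answered by $\sigma$. This relation is decidable from $f$,
and both convergence and the output persist when $\sigma$ is extended.

\begin{definition}
\
\begin{enumerate}
\item A \emph{problem} $\sP$ assigns a nonempty set
$\sP(f) \subseteq \omega^\omega$ of \emph{solutions} to each $f$ in a set
$\dom(\sP) \subseteq \omega^\omega$ of \emph{instances}. It is
\emph{first-order}, written $\sP \in \FPROB$, if all its solutions are numbers.
\item We write $\sQ \ured \sP$ if there are a \emph{forward} functional $\Phi$
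and a \emph{backward} functional $\Psi$ such that, whenever $f \in \dom(\sQ)$,
\[
\Phi(f) \in \dom(\sP)
\quad\text{and}\quad
\Psi(f,g) \in \sQ(f) \text{ for all } g \in \sP(\Phi(f)).
\]
\item We write $\sQ \sured \sP$ if this holds with $\Psi(g)$ in place of
$\Psi(f,g)$.
\end{enumerate}
\end{definition}

\begin{definition}
\
\begin{enumerate}
\item An instance of $\C_2$ enumerates at most one element of $\set{0,1}$,
which is then said to be \emph{excluded}. A solution is a bit that is never
excluded. The problem $\C_{\mathbb{N}}$ is defined in the same way, from
enumerations of proper subsets of $\omega$.
\item An instance of $\C_2^*$ is a nonempty finite list of $\C_2$-instances,
with its length. A solution is a string consisting of one solution to each.
\item Let $N(\seq{f,e}) = \Phi_e(f')$ whenever the latter is total. The
\emph{$n$th jump} $\sP^{(n)}$ has as instances all $h$ with
$N^n(h) \in \dom(\sP)$, and $\sP^{(n)}(h) = \sP(N^n(h))$.
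\end{enumerate}
\end{definition}

All we need about jumps is the following standard observation.

\begin{proposition}\label{prop:jump}
Fix $n \in \omega$.
\begin{enumerate}
\item When $N^n(h)$ is defined, it is uniformly computable from $h^{(n)}$.
\item For each functional $\Gamma$ there is a functional $\Delta$ such that
$N^n(\Delta(f)) = \Gamma(f^{(n)})$ whenever the right side is total.
\end{enumerate}
\end{proposition}

\begin{proof}
Both parts are trivial for $n = 0$, and we proceed by induction. For (1),
$N^n(N(h))$ is uniformly computable from $N(h)^{(n)}$, and so from $h^{(n+1)}$,
since the Turing jump preserves Turing reductions uniformly. For (2), if
$\Phi_e$ works for $\Gamma$ and $n$, then
$N^{n+1}(\seq{f,e}) = N^n(\Phi_e(f')) = \Gamma(f^{(n+1)})$.
\end{proof}

\noindent Thus, to reduce a problem to $\sP^{(n)}$, we may take its instance
$p$ and build a $\sP$-instance using the oracle $p^{(n)}$. The backward
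functional has no access to this oracle.

\section{Maximality of the first-order part}\label{sec:max}

We use the original definition of the operator.

\begin{definition}[Dzhafarov, Solomon, and Yokoyama \cite{DSY}, Definition 2.1]
The \emph{first-order part} of a problem $\sP$ is given by
\[
\fopart\sP(\seq{f,\Phi,\Psi}) = \set{\Psi(f,g)(0) : g \in \sP(\Phi(f))}.
\]
Its instances are the triples for which the right side is defined, meaning
that $\Phi(f) \in \dom(\sP)$ and each of the displayed computations converges.
\end{definition}

\begin{theorem}[Dzhafarov, Solomon, and Yokoyama \cite{DSY}, Theorem 2.2]
\label{thm:main}
Let $\sP$ be any problem.
\begin{enumerate}
\item Each $\sQ \in \FPROB$ with $\sQ \ured \sP$ satisfies
$\sQ \sured \fopart\sP$.
\item $\fopart\sP \uequiv \max_{\ured}\set{\sQ \in \FPROB : \sQ \ured \sP}$.
\end{enumerate}
\end{theorem}

\begin{proof}
A functional outputs a number by computing its value at $0$ and padding with
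zeros. So for $\sQ \in \FPROB$, the definition of $\ured$ reads
\[
\sQ \ured \sP \iff
(\exists \Phi,\Psi)(\forall f \in \dom(\sQ))\,
\bigl[\,\fopart\sP(\seq{f,\Phi,\Psi}){\downarrow} \subseteq \sQ(f)\,\bigr],
\]
where $\downarrow$ asserts that the triple is an instance. The right side
describes a strong reduction to $\fopart\sP$ whose backward functional is the
identity. This gives (1). The right side also holds for $\sQ = \fopart\sP$,
with equality in place of inclusion, as witnessed by the universal functionals
\[
\seq{f,\Phi,\Psi} \mapsto \Phi(f)
\qquad\text{and}\qquad
(\seq{f,\Phi,\Psi},g) \mapsto \Psi(f,g).
\]
Hence $\fopart\sP \ured \sP$, which with (1) gives (2).
\end{proof}

\noindent In \cite{DSY} the two reductions are checked separately. Sold\`a and
Valenti \cite[Section 3]{SV} sketch the same argument for an equivalent
definition that uses codes of continuous functionals.

The only tool above is a universal functional, and the theorem itself supplies
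one for halting computations. Indeed, if $\sP$ is the identity problem, then a
reduction $\fopart\sP \ured \sP$ yields a single procedure that computes
$\Psi(f,f)(0)$, whenever it converges, from $f$ and an index for $\Psi$.

\section{Case studies}\label{sec:cases}

An instance of \emph{weak K\"onig's lemma}, $\WKL$, is an infinite tree
$T \subseteq 2^{<\omega}$, and its solutions are the members of the set $[T]$
of infinite paths through $T$. The problem $\WWKL$ is the restriction of $\WKL$
to trees for which $[T]$ has positive measure. For a finite or infinite binary
sequence $x$ containing a $1$, let
\[
\mu(x) = \min\set{y : x(y) = 1}.
\]
This is the backward functional in both constructions of the next proof.

\begin{theorem}[Dzhafarov, Solomon, and Yokoyama \cite{DSY}, Theorem 4.1]
\label{thm:wkl}
For every $n \in \omega$,
\[
\fopart(\WWKL^{(n)}) \suequiv \fopart(\WKL^{(n)}) \suequiv (\C_2^*)^{(n)}.
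\]
\end{theorem}

\begin{proof}
The first problem is a restriction of the second. We reduce the second to the
third, and the third to the first.

Let $p = \seq{f,\Phi,\Psi}$ be an instance of $\fopart(\WKL^{(n)})$. Its set of
solutions is $A = \set{\Psi(f,g)(0) : g \in [T]}$, where $T = N^n(\Phi(f))$. By
Proposition~\ref{prop:jump}, it is enough to compute from $p$ and $T$ a
$\C_2^*$-instance all of whose solutions are sent into $A$ by $\mu$.

The strings $\sigma \in T$ for which $\Psi(f,\sigma)(0)$ does not converge form
a binary tree with no infinite path. This tree is finite, so we can search for
a level $k$ that it does not reach. For $s \geq k$, compute the nonempty finite
set
\[
A_s = \set{\Psi(f,\sigma)(0) : \sigma \in T,\ |\sigma| = s}.
\]
Then $A_k \supseteq A_{k+1} \supseteq \cdots \supseteq A$. Moreover, $A_s = A$
for all large $s$, because each of the finitely many nodes of length $k$ that
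lie on no path has only finitely many extensions in $T$.

For each $y \leq \max A_k$, let $v_y$ act as follows at every stage $s \geq k$:
\begin{enumerate}
\item[(a)] if $y = \max A_s$, exclude $0$;
\item[(b)] if $y < \max A_s$ and $y \notin A_s$, exclude $1$.
\end{enumerate}
If (a) applies at stage $s$, then $y \in A_t$ for $k \leq t \leq s$ and
$y \geq \max A_t$ for $t \geq s$, so (b) never applies. Hence
$\seq{v_y : y \leq \max A_k}$ is a $\C_2^*$-instance. Let $x$ be any solution
to it. By (a), $x(\max A) = 1$. By (b), $x(y) = 0$ for every $y < \max A$
outside $A$. Therefore $\mu(x) \in A$.

For the remaining reduction, Theorem~\ref{thm:main}(1) shows that it suffices
to reduce the first-order problem $(\C_2^*)^{(n)}$ to $\WWKL^{(n)}$. Given an
instance $h$, Proposition~\ref{prop:jump} lets us build a tree from the
$\C_2^*$-instance $N^n(h)$. Let $m$ be the length of this list, and let $B_s$
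be the set of codes of those strings in $2^m$ none of whose entries has been
excluded by stage $s$. These finite sets decrease, and they are eventually
equal to the nonempty set $B$ of solutions. So
\[
S = \set{\sigma \in 2^{<\omega} :
\sigma \text{ is comparable with } 0^y1 \text{ for some } y \in B_{|\sigma|}}
\]
is a tree, and its paths are exactly the sequences extending $0^y1$ for some
$y \in B$. Thus $[S]$ has positive measure, and $\mu$ sends $[S]$ into $B$.
\end{proof}

\noindent Rules (a) and (b) are a version of Pauly's reduction \cite{Pauly} of
finite choice to parallel binary choices. See also Brattka, Gherardi, and
Marcone \cite[Proposition 10.9]{BGM}, where compact choice on $\omega$ is shown
to be strongly equivalent to $\C_2^*$. The search for the level $k$, and the
use of a unary prefix in a tree of positive measure, both come from
\cite{DSY}. The saving comes from applying finite choice to the sets of
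outputs $A_s$. The answer is then a position in the string $x$, and can be read
off without knowing $f$, $\Psi$, or $T$. This is why the reduction is strong,
and why the same construction serves for every $n$.

Jumps can be treated just as directly for the problem $\TJ$, which asks for
$g'$ given $g \in \omega^\omega$. Apart from this, the next proof is the limit
argument of \cite{DSY}; compare also \cite[Proposition 13.10]{BGM}.

\begin{theorem}[Dzhafarov, Solomon, and Yokoyama \cite{DSY}, Theorem 4.2]
For every $n \in \omega$,
\[
\fopart(\TJ^{(n)}) \suequiv \C_{\mathbb{N}}^{(n)}.
\]
\end{theorem}

\begin{proof}
An instance $p = \seq{f,\Phi,\Psi}$ of $\fopart(\TJ^{(n)})$ has the single
solution $y = \Psi(f,g')(0)$, where $g = N^n(\Phi(f))$. By
Proposition~\ref{prop:jump}(1) and the limit lemma, $p^{(n)}$ uniformly
computes a sequence $y_0,y_1,\ldots$ with limit $y$. Exclude $\seq{s,z}$ upon
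finding a $t \geq s$ with $y_t \neq z$. Some pair is never excluded, and every
such pair has second coordinate $y$. By Proposition~\ref{prop:jump}(2), this is
a strong reduction to $\C_{\mathbb{N}}^{(n)}$.

Conversely, an instance $h$ of $\C_{\mathbb{N}}^{(n)}$ is also an instance of
$\TJ^{(n)}$. Its $\TJ^{(n)}$-solution $N^n(h)'$ uniformly computes the least
number not excluded by $N^n(h)$. Hence
$\C_{\mathbb{N}}^{(n)} \ured \TJ^{(n)}$, and Theorem~\ref{thm:main}(1) applies.
\end{proof}

We have not reproved the last case study of \cite{DSY}, which concerns Ramsey's
theorem $\mathsf{RT}^n_{\mathbb{N}}$ for colorings of $n$-tuples with finitely
many colors. The upper bound there combines Theorem~\ref{thm:wkl} with the
reduction $\mathsf{RT}^n_{\mathbb{N}} \ured \WKL^{(n)}$, for which see Brattka
and Rakotoniaina \cite{BR}. That reduction produces an entire homogeneous set,
while rules (a) and (b) need only a decreasing sequence of finite sets of
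candidate outputs. This suggests a question of method.

\begin{question}
Is there a short proof that
$\fopart\mathsf{RT}^n_{\mathbb{N}} \ured (\C_2^*)^{(n)}$ which computes such a
sequence directly from the $n$th jump of the instance?
\end{question}

\begin{thebibliography}{10}

\bibitem{BGM}
V.~Brattka, G.~Gherardi, and A.~Marcone,
\emph{The Bolzano--Weierstrass theorem is the jump of weak K\H{o}nig's lemma},
Ann. Pure Appl. Logic \textbf{163} (2012), 623--655.

\bibitem{BGP}
V.~Brattka, G.~Gherardi, and A.~Pauly,
\emph{Weihrauch complexity in computable analysis},
in: Handbook of Computability and Complexity in Analysis, Springer, Cham, 2021,
367--417.

\bibitem{BHK}
V.~Brattka, M.~Hendtlass, and A.~P. Kreuzer,
\emph{On the uniform computational content of computability theory},
Theory Comput. Syst. \textbf{61} (2017), 1376--1426.

\bibitem{BR}
V.~Brattka and T.~Rakotoniaina,
\emph{On the uniform computational content of Ramsey's theorem},
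J. Symb. Log. \textbf{82} (2017), 1278--1316.

\bibitem{CMV}
V.~Cipriani, A.~Marcone, and M.~Valenti,
\emph{The Weihrauch lattice at the level of
$\boldsymbol{\Pi}^1_1$-$\mathsf{CA}_0$: the Cantor--Bendixson theorem},
arXiv:2210.15556.

\bibitem{DSY}
D.~D. Dzhafarov, R.~Solomon, and K.~Yokoyama,
\emph{On the first-order parts of problems in the Weihrauch degrees},
Computability (2024), doi:10.3233/COM-230446. Numbering follows
arXiv:2301.12733.

\bibitem{GPV}
J.~L. Goh, A.~Pauly, and M.~Valenti,
\emph{Finding descending sequences through ill-founded linear orders},
J. Symb. Log. \textbf{86} (2021), 817--854.

\bibitem{Pauly}
A.~Pauly,
\emph{How incomputable is finding Nash equilibria?},
J. Univers. Comput. Sci. \textbf{16} (2010), 2686--2710.

\bibitem{Soare}
R.~I. Soare,
\emph{Turing Computability: Theory and Applications},
Springer, Berlin, 2016.

\bibitem{SV}
G.~Sold\`a and M.~Valenti,
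\emph{Algebraic properties of the first-order part of a problem},
Ann. Pure Appl. Logic \textbf{174} (2023), no.~7, 103270.

\end{thebibliography}

\end{document}
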